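\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\rk}{rk}

\title[Lattice models on hyperbolic tessellations]
{Differential transcendence of lattice models\\
on regular hyperbolic tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a regular tessellation of the hyperbolic plane we consider the free
energies of the Ising model in a field and of the Potts model, and the
two-variable generating series of percolation clusters, animals, polygons
and closed walks. We prove that none of them satisfies an algebraic ordinary
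differential equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $p,q\geq 3$ be integers with $(p-2)(q-2)>4$, and let $\Gamma$ be the
graph of the tessellation of the hyperbolic plane by regular $p$-gons,
called \emph{tiles}, with $q$ tiles around each vertex. Choose a vertex~$o$.
For a finite set~$K$ of vertices, $\partial K$ denotes the set of edges with
exactly one end in~$K$. We attach to~$\Gamma$ six classical series, all of
which lie in $\QQ[y,y^{-1}][[x]]$.

The series of \emph{animals} and of \emph{percolation clusters} are
\begin{equation*}
A=\sum_{K} x^{|K|}y^{|\partial K|}
\quad\text{and}\quad
C=\sum_{n\geq 1} c_n(y)\,x^n .
\end{equation*}
Here $K$ runs over the finite connected sets containing~$o$, and $c_n(y)$ is
the probability that the component of~$o$ has $n$ vertices when the edges
are deleted independently with probability~$y$.

The area of a closed walk~$\omega$ is the sum of its winding numbers around
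the tiles, and $|\omega|$ is its length. The series of \emph{closed walks} is
\begin{equation*}
W=\sum_{\omega} x^{|\omega|}y^{\area(\omega)} ,
\end{equation*}
where $\omega$ starts and ends at~$o$. For $|y|=1$ this is the Green
function of~$\Gamma$ in a uniform magnetic field. Keeping only the
counterclockwise simple cycles, we get the series~$P$ of
\emph{self-avoiding polygons}.

Finally, for a finite set $\Lambda$ of vertices, consider the partition
functions
\begin{equation*}
Z_\Lambda=\sum_{K\subseteq\Lambda}x^{|K|}y^{|\partial K|}
\quad\text{and}\quad
Z_\Lambda=\sum_{E}x^{|E|}y^{\rk E} ,
\end{equation*}
where $E$ runs over the sets of edges inside~$\Lambda$ and $|\Lambda|-\rk E$
is the number of components of $(\Lambda,E)$. The first belongs to the
\emph{Ising model} with plus boundary condition, inverse temperature~$\beta$
and reduced field~$B$, where $x=e^{-2B}$ and $y=e^{-2\beta}$. The second
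belongs to the $Q$-state \emph{Potts model} in zero field, where
$x=e^{\beta}-1$ and $y=1/Q$. In both cases the \emph{free energy per site}
is the linked cluster series
\begin{equation}\label{def-F}
F=\sum_{S\ni o}\frac{1}{|S|}\sum_{\Lambda\subseteq S}
(-1)^{|S\setminus\Lambda|}\log Z_\Lambda \qquad (S\text{ finite}).
\end{equation}
We denote it by $F_{\mathrm{Is}}$ and $F_{\mathrm{Po}}$ respectively.

\begin{theorem}\label{main}
Let $f$ be one of the series $A$, $C$, $W$, $P$, $F_{\mathrm{Is}}$,
$F_{\mathrm{Po}}$. Then $f,\partial_xf,\partial_x^2f,\ldots$ are
algebraically independent over $\CC(x,y)$, and so are
$f,\partial_yf,\partial_y^2f,\ldots$
\end{theorem}

In particular these series are neither algebraic nor D-finite. The
conclusion passes to the magnetization $1-2x\partial_xF_{\mathrm{Is}}$ and
to the partition functions per site $\exp F$. It also has a one-variable
form.

\begin{coro}\label{coro-main}
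If $y_0\in\CC$ is transcendental, then for each of the six series $f(x,y_0)$
satisfies no algebraic differential equation over~$\CC(x)$. The same holds
for the low-temperature series $F_{\mathrm{Is}}(x_0,y)$ over~$\CC(y)$ if
$x_0$ is transcendental.
\end{coro}

The Ising model on~$\Gamma$ was first studied by Series and Sinai~\cite{SS}.
Series expansions and simulations for it and for polygons can be found
in~\cite{BPR,RNO,SG}, but no exact solution has been obtained. The closest
earlier result known to us is Rechnitzer's theorem~\cite{Re} that the
two-variable anisotropic series of polygons on the square lattice is not
D-finite. We have found no published proof that any of the six series is
even transcendental.

On a regular tree, by contrast, the Ising model is solved by algebraic
equations~\cite[Ch.~4]{Ba}, and the Green function is algebraic~\cite{Ao}.
Some restriction on~$y_0$ is also needed, because
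$F_{\mathrm{Is}}(x,1)=\log(1+x)$. Our method gives no information on
individual algebraic values. Thus it leaves open the nature of $W(x,1)$, the
Green function in zero field, and of $F_{\mathrm{Po}}(x,1/2)$, the Ising
free energy in zero field.

The series $A$, $C$ and $F_{\mathrm{Is}}$ make sense on any locally finite
Cayley graph, as does the Cheeger constant $h=\inf|\partial K|/|K|$. In this
generality we obtain an obstruction to linear equations.

\begin{theorem}\label{thm-cayley}
Consider a locally finite Cayley graph of an infinite group~$G$. Suppose
that $A$, $C$ or $F_{\mathrm{Is}}$ is annihilated by a nonzero operator in
$\CC(x,y)[\partial_x]$. Then $h$ is rational, and there is an infinite
connected set $U\subseteq G$ such that
\begin{itemize}
\item[(i)] $U$ is an increasing union of finite sets~$K$ on which
$|\partial K|-h|K|$ is constant;
\item[(ii)] the stabilizer of~$U$ is virtually free and has finitely many
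orbits on~$U$.
\end{itemize}
\end{theorem}

Section~\ref{sec-acc} gives a criterion for differential transcendence: it
suffices that, for an irrational weighting of the variables, the weights of
the lowest terms increase to a finite limit. In Section~\ref{sec-iso} we
show that the numbers $|\partial K|-h|K|$ behave in just this way
on~$\Gamma$. The two facts are combined in Section~\ref{sec-proof}.
Section~\ref{sec-cayley} deals with general Cayley graphs, and
Section~\ref{sec-exa} with a surface group and with trees.

\section{Accumulating power series}\label{sec-acc}

\subsection{Weights}

Let $\lambda,\mu$ be real numbers that are linearly independent over~$\QQ$.
Give the monomial $x^ny^k$ the \emph{weight} $\lambda n+\mu k$, so that
distinct monomials have distinct weights. For $f\in\CC[y,y^{-1}][[x]]$ let
$w(f)$ be the infimum of the weights of the monomials occurring in~$f$, with
$w(0)=+\infty$. Let $\theta$ be one of the derivations $x\partial_x$ and
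$y\partial_y$. The series with $w(f)>-\infty$ form a ring stable
under~$\theta$, in which
\begin{equation*}
w(fg)\geq w(f)+w(g)\quad\text{and}\quad w(\theta f)\geq w(f).
\end{equation*}

\begin{definition}
A series accumulates at the real number~$c$ if it contains infinitely many
monomials of weight~$<c$ but, for each $c'<c$, only finitely many of
weight~$\leq c'$.
\end{definition}

No condition is imposed on the terms of weight $\geq c$. An accumulating
series has a monomial of least weight, and its other weights are bounded
away from the least one.

\subsection{A criterion}

The following statement is akin to the theorem of Grigoriev and
Singer~\cite{GS} on the exponents of formal solutions of differential
equations. The induction on the degree follows Kaplansky's treatment of
pseudo-limits~\cite{Ka}.

\begin{prop}\label{criterion}
If $f$ accumulates at~$c$, then $f,\theta f,\theta^2f,\ldots$ are
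algebraically independent over $\CC(x,y)$.
\end{prop}

\begin{proof}
For $\Phi\in\CC[x,y,y^{-1}][Y_0,\ldots,Y_r]$ write
$\Phi(f)=\Phi(f,\theta f,\ldots,\theta^rf)$ and
\begin{equation*}
\Phi_i=\partial\Phi/\partial Y_i,\qquad b(\Phi)=\min_i\,w(\Phi_i(f)).
\end{equation*}
We prove by induction on $d\geq1$ that if $\Phi$ has total degree~$d$ in
the~$Y_i$, then $b(\Phi)$ is finite and $\Phi(f)$ accumulates at
$b(\Phi)+c$. In particular $\Phi(f)\neq0$.

If $\Psi\neq0$ has degree $<d$, then $\Psi(f)$ has a monomial of least
weight, its other weights are bounded away from that one, and
\begin{equation}\label{step}
w(\Psi_i(f))>w(\Psi(f))-c\quad\text{for all } i .
\end{equation}
This is obvious in degree~$0$ and follows from the induction hypothesis
otherwise. Since some $\Phi_i$ is nonzero, $b=b(\Phi)$ is finite and is the
weight of a unique monomial~$M$. Moreover there are constants $\ell_i$, not
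all zero, such that for all small $\delta>0$
\begin{equation}\label{linear}
w(\Phi_i(f)-\ell_iM)\geq b+\delta\quad\text{for all } i .
\end{equation}
Applying \eqref{step} repeatedly, we see that each partial derivative $\Psi$
of~$\Phi$ of order $j\geq2$ satisfies $w(\Psi(f))>b-(j-1)c$. Only finitely
many of them are nonzero, so we may fix $\delta$ so small that, in addition,
\begin{equation}\label{higher}
w(\Psi(f))+j(c-\delta)\geq b+c
\end{equation}
for all these derivatives.

Write $f=g+u$, where $g$ is the finite sum of the terms of weight
$\leq c-\delta$. Then $w(u)\geq c-\delta$, and $u$ accumulates at~$c$.
Taylor's formula at~$f$ reads
\begin{equation*}
\Phi(g)=\Phi(f)-\sum_i\Phi_i(f)\,\theta^iu+R ,
\end{equation*}
where $w(R)\geq b+c$ by~\eqref{higher}. Put $\ell(t)=\sum_i\ell_it^i$.
Using~\eqref{linear}, we obtain
\begin{equation*}
\Phi(f)=\Phi(g)+M\,\ell(\theta)u+(\text{terms of weight}\geq b+c).
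\end{equation*}
The operator $\ell(\theta)$ multiplies $x^ny^k$ by $\ell(n)$ or by
$\ell(k)$, according to the choice of~$\theta$. Among the monomials with
weight in $[c-\delta,c)$, each value of~$n$ and each value of~$k$ occurs
only finitely often. As $\ell\neq0$, only finitely many of these monomials
are killed. Hence $M\ell(\theta)u$ accumulates at $b+c$. So does $\Phi(f)$,
because $\Phi(g)$ has finitely many terms.
\end{proof}

\section{Isoperimetric excess}\label{sec-iso}

\subsection{Notation}

Define $\tau\in(0,1)$ by $\tau+\tau^{-1}=(p-2)(q-2)-2$. The right-hand side
is an integer $\geq3$, so $\tau$ is irrational. Set
\begin{equation*}
a=\frac{1+\tau}{p-2},\qquad a^*=\frac{1+\tau}{q-2},\qquad
h=q-2-2a=(q-2)\,\frac{1-\tau}{1+\tau}.
\end{equation*}
Then $aa^*=\tau$ and $a(p-2-a^*)=1$. A star always refers to the dual
tessellation, whose vertices are the tiles of~$\Gamma$ and for which $p$
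and~$q$ are exchanged. Each statement below has a dual, which we use freely.

For a finite set~$K$ of vertices spanning $e(K)$ edges, put
\begin{equation}\label{def-eta}
\eta(K)=(1+a)|K|-e(K)=\tfrac12\bigl(|\partial K|-h|K|\bigr).
\end{equation}
H\"aggstr\"om, Jonasson and Lyons~\cite[Th.~4.1]{HJL}, and independently
Higuchi and Shirai~\cite{HS}, proved that the Cheeger constant of~$\Gamma$ is
\begin{equation*}
(q-2)\sqrt{1-\frac{4}{(p-2)(q-2)}}\,,
\end{equation*}
which equals~$h$. Thus $\eta\geq0$. We need the next order of this
inequality, and obtain it by the method of~\cite{HJL}, which is duality
together with Euler's formula. For the sets of least boundary of each size,
see~\cite{DJR,RT}.

If $L$ is a finite set of tiles, the number of edges lying on a tile of~$L$
is $t(L)=p|L|-e^*(L)$. Since $a(p-1-a^*)=1+a$, we have
\begin{equation}\label{dual-eta}
a\,\eta^*(L)=a\,t(L)-(1+a)|L| .
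\end{equation}

Call a finite set~$K$ \emph{full} if its complement has no finite component.
The complement is then connected, as $\Gamma$ has one end. To \emph{fill} a
finite set is to add to it the finite components of its complement. This
preserves connectedness and creates no boundary edge. Since $h>0$, it does
not increase~$\eta$.

\subsection{Removing and adding a layer}

\begin{prop}\label{layers}
(1) Let $K$ be a nonempty full set with $\kappa$ components. Let $K^\circ$
be the set of tiles having all their vertices in~$K$, and put
$s=e(K)-t(K^\circ)\geq0$. Then
\begin{equation*}
\eta(K)=(1+a)\kappa+as+a\,\eta^*(K^\circ).
\end{equation*}

(2) Let $L$ be a nonempty finite connected set of tiles. Then the set~$K$ of
their vertices is connected, and $\eta(K)\leq1+a+a\,\eta^*(L)$.
\end{prop}

\begin{proof}
(1) A bounded face of the plane graph spanned by~$K$ contains no vertex
of~$\Gamma$, because $K$ is full. Hence it contains no edge either, and is a
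tile. The bounded faces are therefore the elements of~$K^\circ$, and Euler's
formula gives $|K|=e(K)-|K^\circ|+\kappa$. Substitute this
in~\eqref{def-eta} and use~\eqref{dual-eta}.

(2) The $t(L)$ edges of the tiles of~$L$ form a connected plane graph on~$K$
with at least $|L|$ bounded faces. Thus $|K|\leq t(L)+1-|L|$, while
$e(K)\geq t(L)$. Again we conclude by~\eqref{dual-eta}.
\end{proof}

\begin{coro}\label{lower}
We have $\eta(K)\geq1+a$ if $K\neq\emptyset$, and $\eta(K)\geq1+2a$ if $K$
spans an edge.
\end{coro}

\begin{proof}
Fill~$K$ and apply Proposition~\ref{layers}\,(1). The first bound follows
from $\eta^*\geq0$. If $K$ spans an edge, then either $s\geq1$, or $K^\circ$
is nonempty and $\eta^*(K^\circ)\geq1$ by the dual of the first bound.
\end{proof}

As $aa^*<1$, there are unique numbers $\gamma,\gamma^*>0$ with
\begin{equation}\label{def-gamma}
\gamma=1+a+a\gamma^*\quad\text{and}\quad\gamma^*=1+a^*+a^*\gamma .
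\end{equation}

\begin{prop}\label{excess}
(1) There are arbitrarily large connected full sets $K\ni o$ with
$\eta(K)<\gamma$.

(2) For each $\gamma'<\gamma$, the finite sets with $\eta(K)\leq\gamma'$
have bounded size.
\end{prop}

\begin{proof}
(1) We have $\eta(\{o\})=1+a<\gamma$. Suppose that $K$ is connected and
$\eta(K)<\gamma$. By the dual of Proposition~\ref{layers}\,(2), the set~$L$
of tiles meeting~$K$ is connected and $\eta^*(L)<\gamma^*$. The set~$K'$ of
vertices of~$L$ is then connected and $\eta(K')<\gamma$. It contains $K$ and
all its neighbours. Repeat this construction, and fill the sets obtained.

(2) Let $\sigma$ be the lower limit of $\eta(K)$ as $|K|\to\infty$, and
define $\sigma^*$ dually. By~(1) we have $0\leq\sigma\leq\gamma$ and
$0\leq\sigma^*\leq\gamma^*$. Take a sequence of sets~$K$ with $|K|\to\infty$
and $\eta(K)\to\sigma$; we may suppose them full. By
Proposition~\ref{layers}\,(1), $\kappa$ and~$s$ stay bounded. From
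\begin{equation*}
|K|\leq e(K)+\kappa\leq p|K^\circ|+s+\kappa
\end{equation*}
we get $|K^\circ|\to\infty$, and therefore $\sigma\geq1+a+a\sigma^*$.
Together with the dual inequality and~\eqref{def-gamma}, this yields
\begin{equation*}
0\leq\gamma-\sigma\leq a(\gamma^*-\sigma^*)\leq\tau(\gamma-\sigma).
\end{equation*}
Hence $\sigma=\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

Replacing $\partial_x$ by $x\partial_x$, or $\partial_y$ by $y\partial_y$,
does not affect the assertion. By Proposition~\ref{criterion}, we only have
to find for each series a weight for which it accumulates. The weights below
are admissible because $h$, $h^*$ and~$a$ are irrational.

\subsection{Animals and percolation}

Give $x^ny^k$ the weight $k-hn$. Both $A$ and~$C$ have the form
\begin{equation}\label{form-AC}
\sum_K x^{|K|}y^{|\partial K|}R_K(y),
\end{equation}
where $K\ni o$ is finite and connected, and $R_K$ is a polynomial with
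$R_K(0)=1$. For~$C$, it is the probability that the surviving edges
inside~$K$ connect~$K$.

The monomials coming from~$K$ have weight at least $2\eta(K)$. By
Proposition~\ref{excess}\,(2), only finitely many monomials have weight
$\leq c'$ when $c'<2\gamma$. On the other hand, the lowest power of~$y$ in
the coefficient of~$x^n$ is the least value of $|\partial K|$ for connected
sets of size~$n$, since it receives only positive contributions. By
Proposition~\ref{excess}\,(1), this term has weight $<2\gamma$ for
infinitely many~$n$. So $A$ and~$C$ accumulate at~$2\gamma$.

\subsection{Closed walks and polygons}

Give $x^ny^k$ the weight $n-h^*k$. For a closed walk~$\omega$ and $j\geq1$,
let $L_j$ be the finite set of tiles around which $\omega$ has winding
number at least~$j$. The number of times $\omega$ traverses an edge is at
least the absolute difference of the winding numbers on its two sides. Hence
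$|\omega|\geq\sum_j|\partial L_j|$. As $\area(\omega)\leq\sum_j|L_j|$, we get
\begin{equation*}
|\omega|-h^*\area(\omega)\geq2\sum_{j\geq1}\eta^*(L_j).
\end{equation*}
Suppose that the left-hand side is at most $c'<2\gamma^*$. Then the number
of nonempty~$L_j$ is bounded by Corollary~\ref{lower}, and their sizes are
bounded by Proposition~\ref{excess}\,(2). This bounds $\area(\omega)$ from
above, hence also~$|\omega|$, and leaves finitely many walks.

Next, the dual of Proposition~\ref{excess}\,(1) gives arbitrarily large
connected full sets~$L$ of tiles with $\eta^*(L)<\gamma^*$. Both $L$ and its
complement are connected, so $L$ is bounded by a simple cycle. After
applying a symmetry of~$\Gamma$, this cycle passes through~$o$. It
contributes $x^{|\partial L|}y^{|L|}$, of weight $2\eta^*(L)$, and there is
no cancellation. So $W$ and~$P$ accumulate at~$2\gamma^*$.

\subsection{Free energies}\label{sub-free}

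We use the standard polymer expansion. For the Ising model, a \emph{polymer}
is a nonempty finite connected set~$K$, with monomial
$z_K=x^{|K|}y^{|\partial K|}$. Two polymers are \emph{compatible} if they
are disjoint and not adjacent. For the Potts model, a polymer is a finite
connected subgraph $\pi=(K,E)$ with $E\neq\emptyset$, with monomial
$z_\pi=x^{|E|}y^{|K|-1}$, and compatible means vertex-disjoint. In either
case $Z_\Lambda$ is the sum of the products $\prod z_\pi$ over all sets of
pairwise compatible polymers in~$\Lambda$.

Treating the $z_\pi$ as indeterminates, write
$\log Z_\Lambda=\sum_X\varphi(X)z^X$, where $X$ runs over the nonempty
finite multisets of polymers in~$\Lambda$. Let $S(X)$ be the set of vertices
covered by~$X$. To compute $\varphi(X)$ we may set the variables outside~$X$
equal to zero. This shows that $\varphi(X)$ does not depend on~$\Lambda$ and
equals~$1$ when $X$ has a single member. It also shows that $\varphi(X)=0$
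when $S(X)$ is disconnected, for then the partition function factors. By
inclusion--exclusion, \eqref{def-F} becomes
\begin{equation}\label{cluster}
F=\sum_{X}\frac{\varphi(X)}{|S(X)|}\,z^X ,
\end{equation}
where $S(X)$ is connected and contains~$o$. Each power of~$x$ arises from
finitely many~$X$, so $F$ is well defined.

For the Ising model take the weight $k-hn$ and put $c=2\gamma$; then
$w(z_K)=2\eta(K)$. For the Potts model take the weight $(1+a)k-n$ and put
$c=\gamma-1-a$; then $w(z_\pi)\geq\eta(K)-1-a$, with equality when $E$
consists of all the edges spanned by~$K$. In both cases
Corollary~\ref{lower} and Proposition~\ref{excess} show that
\begin{itemize}
\item[(a)] every polymer has weight at least $a$;
\item[(b)] for $c'<c$, the polymers of weight $\leq c'$ have bounded size;
\item[(c)] there are arbitrarily large polymers through~$o$ of weight $<c$.
\end{itemize}

Let $X$ be a multiset in~\eqref{cluster} with at least two members and
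$w(z^X)<c$. By~(a) it has at most $c/a$ members, each of weight at most
$c-a$. By~(b) the connected set $S(X)\ni o$ has bounded size, so there are
only finitely many such~$X$. Up to a polynomial and terms of weight
$\geq c$, the series~$F$ is therefore equal to
$\sum_{\pi\ni o}z_\pi/|S(\pi)|$. The latter has positive coefficients, and
accumulates at~$c$ by (b) and~(c). Theorem~\ref{main} is proved.

\begin{proof}[Proof of Corollary~\ref{coro-main}]
An algebraic differential equation for $f(x,y_0)$ is a $\CC$-linear relation
between finitely many monomials in $x$, $f(x,y_0)$ and its derivatives.
These monomials are series with coefficients in $\QQ(y_0)$, so there is such
a relation over~$\QQ(y_0)$. The isomorphism $\QQ(y_0)\cong\QQ(y)$ turns it
into an equation excluded by Theorem~\ref{main}. The monomials of
$F_{\mathrm{Is}}$ satisfy $k\geq hn$, so $F_{\mathrm{Is}}\in\QQ[x][[y]]$ and
the same argument applies with the variables exchanged.
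\end{proof}

\section{Proof of Theorem~\ref{thm-cayley}}\label{sec-cayley}

We now work in a Cayley graph of~$G$ with Cheeger constant~$h$, and put
$\eps(K)=|\partial K|-h|K|\geq0$. This function is additive over components.
If $e(K,K')$ counts the edges between $K\setminus K'$ and $K'\setminus K$,
then
\begin{equation}\label{submod}
\eps(K)+\eps(K')=\eps(K\cup K')+\eps(K\cap K')+2e(K,K').
\end{equation}
It follows that
\begin{equation}\label{one}
\eps(K)\geq1\quad\text{for } K\neq\emptyset .
\end{equation}
Indeed, take an edge $uv$ with $u\in K$ and $v\notin K$. The sets
$\{g:u\in gK\}$ and $\{g:v\in gK\}$ both have $|K|$ elements, and the
identity lies only in the first. So some translate $K'=gK$ contains~$v$ but
not~$u$, and \eqref{submod} gives $2\eps(K)\geq2$.

We first extract geometric information from the differential equation. For
algebraic series, the rationality of the cone spanned by the support is due
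to Aroca and Rond~\cite{AR}.

\begin{prop}\label{bounded}
Under the hypothesis of Theorem~\ref{thm-cayley}, $h$ is rational and $\eps$
is bounded on a family of arbitrarily large connected sets.
\end{prop}

\begin{proof}
Let $f$ be the series in question, and use the weight $k-hn$, which need no
longer separate monomials. Formulas \eqref{form-AC} and~\eqref{cluster}
remain valid. They show that each monomial $x^ny^k$ of~$f$ comes from
connected sets $K_1,\ldots,K_r$ with
\begin{equation}\label{origin}
\sum_i|K_i|=n\quad\text{and}\quad\sum_i\eps(K_i)\leq k-hn .
\end{equation}

Given $h'>h$, let $n$ be the least size of a set with $|\partial K|<h'|K|$.
Any such set of size~$n$ is connected, and a product of two or more polymers
of total size~$n$ has $y$-degree at least $h'n$. The lowest term of the
coefficient of~$x^n$ is thus not cancelled, and has weight less than
$(h'-h)n$. By~\eqref{one}, $n\to\infty$ as $h'\to h$. So $f$ contains a
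sequence of monomials with $n\to\infty$ and weight $o(n)$.

Write the equation as $\sum_{(i,j)\in T}x^iy^j\ell_{ij}(x\partial_x)f=0$,
with $T$ finite and each $\ell_{ij}$ a nonzero polynomial. Among the
elements of~$T$ with least $j-hi$, let $(i_0,j_0)$ be the one with
greatest~$i$. Choose $n_0$ beyond the integer roots of $\ell_{i_0j_0}$. If
$x^ny^k$ occurs in~$f$ and $n>n_0$, the equation forces
$x^{n+i_0-i}y^{k+j_0-j}$ to occur in~$f$ for some other $(i,j)\in T$. In
this move $n$ changes by a bounded amount. Either the weight drops by at
least a fixed positive amount, or it is unchanged and $n$ increases.

Start from a monomial far along the above sequence. Weights are nonnegative,
so there can be only $o(n)$ moves of the first kind, and the $x$-degree
stays above~$n_0$. The moves therefore go on forever, and $f$ has infinitely
many monomials of one and the same weight. This forces $h$ to be rational.
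The second assertion follows from \eqref{origin} and~\eqref{one}.
\end{proof}

To construct~$U$ we use an uncrossing argument of the kind introduced by
Mader~\cite{Md}. As $h$ is rational, $\eps$ takes discrete values. Let $c$
be the least value it takes on arbitrarily large connected sets. Choose~$m$
such that $\eps\geq c$ on all finite connected sets with at least $m$
vertices. Call these sets \emph{large}, and call them \emph{tight} if
$\eps=c$. From \eqref{submod} and~\eqref{one} we get the following rule.
\begin{itemize}
\item[$(*)$] If two tight sets contain a common large set, then their union
and their intersection are tight.
\end{itemize}
Indeed, $\eps\geq c$ on both, so equality holds on both, and the
intersection can have no component besides a large one.

There are finitely many connected sets of size~$m$ up to translation, so one
of them, say~$B$, lies in arbitrarily large tight sets. Let $U$ be the union
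of all tight sets containing~$B$. By~$(*)$ this union is directed, which
gives~(i). Again by~$(*)$, replacing $B$ by any large subset $B'$ of~$U$
leads to the same set~$U$. Hence $gB'\subseteq U$ implies $gU=U$. The
stabilizer~$H$ of~$U$ thus has finitely many orbits on the connected subsets
of size~$m$ of~$U$, and therefore on~$U$.

It remains to see that $H$ is virtually free. Distances will be measured in
the graph spanned by~$U$. Each large $D\subseteq U$ lies in a smallest tight
set $[D]\subseteq U$. Let $\rho$ bound the diameter of~$[D]$ for
$|D|\leq m+1$; such a bound exists because there are finitely many
$H$-orbits of these sets. We claim that $[D]$ lies within distance~$\rho$
of~$D$ for every large $D\subseteq U$. Build~$D$ one vertex at a time. If a
new vertex~$v$ is adjacent to $u\in D$, choose a connected set $B'$ of
size~$m$ with $u\in B'\subseteq D$. Then $[D]\cup[B'\cup\{v\}]$ is tight
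by~$(*)$, and the claim follows by induction.

Now let $\pi$ be a geodesic and $\pi'$ any path in~$U$, both from~$u$
to~$v$. Choose a connected set $B'\subseteq U$ of size~$m$ containing~$u$.
By~$(*)$, the set $[B'\cup\pi]\cap[B'\cup\pi']$ is connected. It contains
$u$ and~$v$, and lies within $\Delta=\rho+m$ of both paths. It therefore has
a vertex at distance $\lfloor d(u,v)/2\rfloor$ from~$u$, and this vertex is
within $2\Delta+1$ of the midpoint of~$\pi$. So every path from $u$ to~$v$
passes within $3\Delta+1$ of that midpoint. By Manning's bottleneck
criterion~\cite[Th.~4.6]{Ma}, a graph with this property is quasi-isometric
to a tree. The group~$H$ acts freely and cocompactly on~$U$. It is thus
finitely generated and quasi-isometric to a tree, hence virtually free
(see~\cite{An}). This proves Theorem~\ref{thm-cayley}.

\begin{coro}
If $G$ is an infinite torsion group, or is amenable and not virtually
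cyclic, then $A$, $C$ and $F_{\mathrm{Is}}$ are not D-finite for any finite
generating set.
\end{coro}

\begin{proof}
An infinite virtually free group has an element of infinite order, which
settles the first case. In the second case $h=0$, so $U$ has finitely many
boundary edges by~(i). They are permuted by the infinite group~$H$, so there
are none. Then $G=H$ is amenable and virtually free, hence virtually cyclic.
\end{proof}

We do not know whether the hypothesis of Theorem~\ref{thm-cayley} always
forces $G$ itself to be virtually free.

\section{Examples}\label{sec-exa}

\subsection{The surface group of genus two}

For $p=q=8$, the graph $\Gamma$ is the Cayley graph of
$\langle a_1,b_1,a_2,b_2\mid[a_1,b_1][a_2,b_2]\rangle$, and
\begin{equation*}
a=a^*=3-2\sqrt2,\qquad h=4\sqrt2,\qquad 2\gamma=2\sqrt2=2.8284\ldots
\end{equation*}
Identify $\Gamma$ with its dual. Starting from a vertex, the construction of
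Proposition~\ref{layers}\,(2) gives the following sets.
\begin{equation*}
\begin{array}{c|cccc}
|K| & 1 & 8 & 49 & 288\\
|\partial K| & 8 & 48 & 280 & 1632\\ \hline
|\partial K|-h|K| & 2.343 & 2.745 & 2.814 & 2.826
\end{array}
\end{equation*}
These pairs $(n,k)$ lie on the conic $k^2=32\,n(n+1)$. This indicates why
our argument is confined to ordinary equations: the polynomial~$\ell$ in the
proof of Proposition~\ref{criterion} could vanish at all the relevant
exponents if it depended on both $n$ and~$k$.

The series $W(x,e^{2\pi i\phi})$ is the Green function of the Harper
operator of this group, with the standard generators and flux~$\phi$ per
tile. By Corollary~\ref{coro-main} it is differentially transcendental for
all but countably many~$\phi$. By the Gelfond--Schneider theorem this
includes every irrational algebraic flux. Likewise, by Lindemann's theorem,
the Ising free energy is differentially transcendental in~$x$ at every
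algebraic inverse temperature $\beta\neq0$.

\subsection{Regular trees}

The $q$-regular tree is the limiting case $p=\infty$. Here $h=q-2$, and
$|\partial K|-h|K|=2$ for every nonempty finite connected set. The weights
that accumulate for finite~$p$ have all become equal, and the conclusion of
Theorem~\ref{thm-cayley} holds with $U$ the whole tree. Correspondingly $A$
is algebraic: splitting an animal at its root gives
\begin{equation*}
A=x\,(y+T)^q\quad\text{with}\quad T=x\,(y+T)^{q-1}.
\end{equation*}

\begin{thebibliography}{99}

\bibitem{An} Y. Antol\'{\i}n, \emph{On Cayley graphs of virtually free
groups}, Groups Complex. Cryptol. 3 (2011), 301--327.

\bibitem{Ao} K. Aomoto, \emph{Spectral theory on a free group and algebraic
curves}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984), 297--318.

\bibitem{AR} F. Aroca, G. Rond, \emph{Support of Laurent series algebraic
over the field of formal power series}, Proc. Lond. Math. Soc. 118 (2019),
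577--605.

\bibitem{Ba} R. J. Baxter, \emph{Exactly solved models in statistical
mechanics}, Academic Press, London, 1982.

\bibitem{BPR} N. P. Breuckmann, B. Placke, A. Roy, \emph{Critical properties
of the Ising model in hyperbolic space}, Phys. Rev. E 101 (2020), 022124.

\bibitem{DJR} M. D'Achille, V. Jacquier, W. M. Ruszel, \emph{On minimal
shapes and isoperimetric constants in hyperbolic lattices},
arXiv:2504.14080.

\bibitem{GS} D. Yu. Grigoriev, M. F. Singer, \emph{Solving ordinary
differential equations in terms of series with real exponents}, Trans. Amer.
Math. Soc. 327 (1991), 329--351.

\bibitem{HJL} O. H\"aggstr\"om, J. Jonasson, R. Lyons, \emph{Explicit
isoperimetric constants and phase transitions in the random-cluster model},
Ann. Probab. 30 (2002), 443--473.

\bibitem{HS} Y. Higuchi, T. Shirai, \emph{Isoperimetric constants of
$(d,f)$-regular planar graphs}, Interdiscip. Inform. Sci. 9 (2003),
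221--228.

\bibitem{Ka} I. Kaplansky, \emph{Maximal fields with valuations}, Duke
Math. J. 9 (1942), 303--321.

\bibitem{Md} W. Mader, \emph{Minimale $n$-fach kantenzusammenh\"angende
Graphen}, Math. Ann. 191 (1971), 21--28.

\bibitem{Ma} J. F. Manning, \emph{Geometry of pseudocharacters}, Geom.
Topol. 9 (2005), 1147--1185.

\bibitem{Re} A. Rechnitzer, \emph{Haruspicy 2: The anisotropic generating
function of self-avoiding polygons is not D-finite}, J. Combin. Theory
Ser. A 113 (2006), 520--546.

\bibitem{RNO} R. Rietman, B. Nienhuis, J. Oitmaa, \emph{The Ising model on
hyperlattices}, J. Phys. A 25 (1992), 6577--6592.

\bibitem{RT} \'E. Rold\'an, R. Toal\'a-Enr\'{\i}quez, \emph{Isoperimetric
formulas for hyperbolic animals}, arXiv:2206.14910.

\bibitem{SS} C. M. Series, Ya. G. Sinai, \emph{Ising models on the
Lobachevsky plane}, Comm. Math. Phys. 128 (1990), 63--76.

\bibitem{SG} E. Swierczak, A. J. Guttmann, \emph{Self-avoiding walks and
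polygons on non-Euclidean lattices}, J. Phys. A 29 (1996), 7485--7500.

\end{thebibliography}

\end{document}
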